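\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\DeclareMathOperator{\ex}{ex}
\newcommand{\h}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\St}{\mathcal S}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\BP}{\mathcal{BP}}

\begin{document}

\title{A Short Proof for Hypergraphs without long Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\H{o}ri, Lemons, Salia and Zamora determined the maximum size of an $r$-uniform hypergraph, simple or not, in which every Berge cycle is shorter than $k$, where $k\le r$. We give a short proof of their theorems, including the descriptions of the extremal hypergraphs. The case analysis behind their structural lemma is replaced by one inequality, whose two cases of equality give the two exceptional configurations.
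\end{abstract}

\section{Introduction}

The extremal theory of long cycles begins with a theorem of Erd\H{o}s and Gallai.

\begin{theorem}[Erd\H{o}s, Gallai~\cite{EG}]
For $n\ge k\ge 3$, an $n$-vertex graph whose cycles are all shorter than $k$ has at most $\frac{(k-1)(n-1)}{2}$ edges.
\end{theorem}

We consider the same question for $r$-uniform hypergraphs, or \emph{$r$-graphs}. An $r$-graph is simple, whereas a \emph{multi $r$-graph} may have repeated hyperedges, which count as distinct.

\begin{definition}
A \emph{Berge path} of length $t$ is a sequence $v_0,e_1,v_1,\dots,e_t,v_t$ of distinct vertices $v_i$ and distinct hyperedges $e_i$ with $\{v_{i-1},v_i\}\subseteq e_i$ for every $i$. A \emph{Berge cycle} of length $t\ge2$ is defined in the same way, except that $v_t=v_0$.
\end{definition}

Gy\H{o}ri, Katona and Lemons~\cite{GKL} initiated this line of work by bounding the size of $r$-graphs without long Berge paths. Forbidding Berge cycles of length at least $k$ was studied by F\"uredi, Kostochka and Luo~\cite{FKL} for $k\ge r+3$, and by Ergemlidze et al.~\cite{Erg} for $k\in\{r+1,r+2\}$. For multi $r$-graphs with $k=r$, the sharp bound follows from Jackson's work~\cite{Jackson} on bipartite graphs. Bipartite graphs were also the route to the following result.

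\begin{theorem}[Kostochka, Luo~\cite{KL}]
For $4\le k<r$, an $n$-vertex $r$-graph whose Berge cycles are all shorter than $k$ has at most $\frac{(k-1)(n-1)}{r}$ hyperedges.
\end{theorem}

Gy\H{o}ri, Lemons, Salia and Zamora~\cite{GLSZ} then found the exact maximum for every $n$ when $k\le r$; see Theorems~\ref{less}, \ref{equal} and~\ref{multi} below. These theorems have been applied to Berge paths by Li and Luo~\cite{LL} and by Cheng, Gerbner, Hama Karim, Miao and Zhou~\cite{CGHMZ}, and the latter paper also adapts their proof. The hard part of that proof is to find a few vertices that meet few hyperedges. In~\cite{GLSZ} such a set is built recursively along a longest path. It may end up one vertex too small, and a long case analysis is then needed to enlarge it or to identify the obstruction.

In this paper we avoid both the recursion and that case analysis. In the manner of P\'osa~\cite{Posa}, we start from the set $S$ of \emph{all} possible endpoints of a family of longest paths. The vertices of the first hyperedge that are \emph{not} in $S$ turn out to index pairwise disjoint subsets of $S$. This gives
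\[
\abs{S}\ge r-1+(a-1)(b-1)
\]
for two positive integers $a$ and $b$. So either $S$ is large enough, or $a=1$, which yields a star, or $b=1$, which yields a pendant hyperedge. This count is the new ingredient. The induction by deleting vertices, the semi-paths and their rotations, and the minimal choice of the first hyperedge all come from~\cite{GLSZ}. The only result we use without proof is Hall's marriage theorem.

\section{Notation and results}

We write $e(\h)$ for the number of hyperedges of $\h$. For a set $S$ of vertices, $N(S)$ is the set of hyperedges meeting $S$, and $\h-S$ is obtained by deleting $S$ and $N(S)$. The \emph{incidence graph} of $\h$ is the bipartite graph joining each hyperedge to its vertices. Let $\BC_{\ge k}$ be the family of Berge cycles of length at least $k$, and $\BP_k$ the family of Berge paths of length $k$. The largest size of an $n$-vertex $r$-graph containing no member of a family $\mathcal G$ is $\ex_r(n,\mathcal G)$, and $\ex_r^{multi}(n,\mathcal G)$ is its analogue for multi $r$-graphs. The symbol $\mathbf 1_{r\mid n}$ is $1$ if $r$ divides $n$ and $0$ otherwise. Throughout, $n\ge1$.

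There are two constructions. For $s\in\{r,r+1\}$, an \emph{$(s,k-1)$-block tree} is built from a single vertex by repeatedly adding a \emph{block}: a set of one old and $s-1$ new vertices, with $k-1$ hyperedges inside it. With $q$ blocks it has $q(s-1)+1$ vertices and $q(k-1)$ hyperedges. It is $\BC_{\ge k}$-free, since a Berge cycle cannot leave a block. For $s=r+1$ we take $3\le k\le r$ and require the hyperedges to be different sets.

For $n\ge r$, the \emph{$r$-star} $\St_n^{(r)}$ consists of the $n-r+1$ sets of size $r$ that contain a fixed $(r-1)$-subset of an $n$-set. It is $\BC_{\ge r}$-free, since a Berge cycle cannot pass through a vertex of degree one.

We prove the three main theorems of~\cite{GLSZ}.

\begin{theorem}\label{less}
If $3\le k<r$, then
\[
\ex_r(n,\BC_{\ge k})=\floor{\frac{n-1}{r}}(k-1)+\mathbf 1_{r\mid n}.
\]
When $r\mid n-1$, the extremal $r$-graphs are exactly the $(r+1,k-1)$-block trees.
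\end{theorem}

\begin{theorem}\label{equal}
If $r\ge3$, then
\[
\ex_r(n,\BC_{\ge r})=\max\left\{\floor{\frac{n-1}{r}}(r-1),\ n-r+1\right\}.
\]
When the second term is strictly larger, $\St_n^{(r)}$ is the unique extremal $r$-graph. When the first term is strictly larger and $r\mid n-1$, the extremal $r$-graphs are exactly the $(r+1,r-1)$-block trees.
\end{theorem}

\begin{theorem}\label{multi}
If $2\le k\le r$, then
\[
\ex_r^{multi}(n,\BC_{\ge k})=\floor{\frac{n-1}{r-1}}(k-1).
\]
When $r-1\mid n-1$, the extremal multi $r$-graphs are exactly the $(r,k-1)$-block trees.
\end{theorem}

The arXiv version of~\cite{GLSZ} states Theorem~\ref{less} for $k\ge4$; including $k=3$ costs nothing. As observed there, the results for cycles imply results for paths.

\begin{corollary}\label{paths}
We have $\ex_r(n,\BP_k)=\floor{\frac{n}{r+1}}(k-1)+\mathbf 1_{r+1\mid n+1}$ for $3\le k\le r$, and $\ex_r^{multi}(n,\BP_k)=\floor{\frac nr}(k-1)$ for $2\le k<r$.
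\end{corollary}

The second formula needs $k<r$, because any number of copies of one hyperedge is $\BP_r$-free.

Everything rests on the next lemma, which takes the place of Lemma~1 of~\cite{GLSZ}.

\begin{lemma}\label{main}
Let $2\le k\le r$, and let $\h$ be a $\BC_{\ge k}$-free multi $r$-graph with at least one hyperedge. Then some set of $r-1$ vertices meets at most $k-1$ hyperedges. If $\h$ is simple, then moreover one of the following holds.
\begin{itemize}
\item[i)] Some set $S$ of $r$ vertices meets at most $k-1$ hyperedges.
\item[ii)] Some set $S$ of $r-1$ vertices meets only one hyperedge.
\item[iii)] $k=r$, and there are an $(r-1)$-set $U$ and distinct vertices $w_1,\dots,w_{r-1}$ of degree one such that every $U\cup\{w_i\}$ is a hyperedge.
\end{itemize}
\end{lemma}

Section~\ref{proofs} derives the theorems and the corollary from Lemma~\ref{main}, which is proved in Section~\ref{lemmaproof}.

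\section{Proof of main results}\label{proofs}

\subsection{Proof of Theorems \ref{less}, \ref{equal} and \ref{multi}}

The lower bounds are given by the star and by block trees with as many blocks as possible, padded with isolated vertices. If $r\mid n$ in Theorem~\ref{less}, then $r-1$ vertices are left over, and we add a hyperedge consisting of these and one vertex of the tree.

The upper bounds are proved by induction on $n$. The following claim, whose proof is adapted from~\cite{GLSZ}, handles equality in all three theorems.

\begin{claim}\label{glue}
Let $2\le k\le r$ and let $\h$ be a $\BC_{\ge k}$-free multi $r$-graph. Suppose that $s=r$, or that $s=r+1$, $k\ge3$, $r\ge4$ and $\h$ is simple. If $\abs S=s-1$, $\abs{N(S)}=k-1$ and $\h-S$ is an $(s,k-1)$-block tree, then so is $\h$.
\end{claim}

\begin{proof}
We first join any two vertices $x\ne y$ of $\h-S$ by a Berge path of length at least $k-1$ in $\h-S$. Paths in successive blocks can be concatenated, so we may assume that $x$ and $y$ lie in one block. For $s=r$ the block consists of $k-1$ copies of an $r$-set, and the path clearly exists. For $s=r+1$, each hyperedge of the block omits one vertex, and these vertices are different. So we can order the hyperedges as $h_1,\dots,h_{k-1}$ with $x\in h_1$ and $y\in h_{k-1}$. We need distinct representatives for the $k-2$ sets $(h_i\cap h_{i+1})\setminus\{x,y\}$. Each has at least $r-3$ elements, so Hall's condition can fail only for the whole family, and only if $k=r$. But then the first two sets already cover $h_2\setminus\{x,y\}$, which has at least $r-2$ elements.

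It follows that a hyperedge of $N(S)$ has at most one vertex outside $S$, as otherwise it would close a Berge cycle of length at least $k$. Since $2(r-1)>\abs S$, any two hyperedges of $N(S)$ therefore share a vertex in $S$. If they had different vertices outside $S$, together they would again close such a cycle. Hence all of $N(S)$ lies in $S\cup\{x\}$ for one vertex $x\notin S$, and this set is a new block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
The case $n<r$ is trivial. For $n\ge r$, let $\h$ be extremal, and let $S$ be a set of $r-1$ vertices with $\abs{N(S)}\le k-1$, given by Lemma~\ref{main}. By induction,
\[
e(\h)\le k-1+\floor{\frac{n-r}{r-1}}(k-1)=\floor{\frac{n-1}{r-1}}(k-1).
\]
Equality must hold, so $\abs{N(S)}=k-1$ and $\h-S$ is extremal. If $r-1\mid n-1$, then induction and Claim~\ref{glue} show that $\h$ is a block tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{less}]
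Let $f(n)$ be the claimed value. The case $n\le r$ is trivial. For $n>r$, let $\h$ be extremal. Then $i)$ or $ii)$ of Lemma~\ref{main} holds, and induction gives, respectively,
\[
e(\h)\le k-1+f(n-r)=f(n)\qquad\text{or}\qquad e(\h)\le 1+f(n-r+1)=f(n+1)-(k-2).
\]
The difference $f(n+1)-f(n)$ is $k-2$ if $r\mid n$, is $1$ if $r\mid n+1$, and is $0$ otherwise. So $e(\h)\le f(n)$ in both cases. If $r\mid n-1$, the second bound is less than $f(n)$. Then $i)$ holds, $\abs{N(S)}=k-1$ and $\h-S$ is extremal, and we finish by induction and Claim~\ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
Put $\beta(n)=\floor{\frac{n-1}{r}}(r-1)$ and $g(n)=\max\{\beta(n),n-r+1\}$. Note that
\begin{equation}\label{small}
g(m)\le m-2\qquad\text{for all } m\ge2 .
\end{equation}
The case $n\le r$ is trivial. For $n>r$, let $\h$ be extremal, so that $e(\h)\ge g(n)$, and apply Lemma~\ref{main}. Alternative $ii)$ cannot hold, since it would give $e(\h)\le 1+g(n-r+1)\le n-r$.

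If $i)$ holds, then $e(\h)\le r-1+g(n-r)=\max\{\beta(n),n-r\}$. This forces $e(\h)=\beta(n)\ge n-r+1$, with $\abs{N(S)}=r-1$ and $\h-S$ extremal. Suppose in addition that $r\mid n-1$ and $\beta(n)>n-r+1$. Then $r\le n-1<r(r-2)$, so $r\ge4$. Also $\beta(n-r)>(n-r)-r+1$, so $\h-S$ is a block tree by induction, and $\h$ is one by Claim~\ref{glue}.

If $iii)$ holds, we show that $\h=\St_n^{(r)}$, which will complete the proof. Delete $U$ from the incidence graph, and consider a component $C$ of what remains. Say it contains $p$ vertices and $m$ hyperedges of $\h$. As $\abs U<r$, we have $p\ge1$. If $p=1$, then $m\le1$, the only candidate being $U$ together with the vertex of $C$.

Let $p\ge2$. Then $C$ contains no $U\cup\{w_i\}$, because $w_i$ has degree one. Suppose that distinct hyperedges $h,h'$ of $C$ contain distinct vertices $u\in h$ and $u'\in h'$ of $U$. A path from $h$ to $h'$ in $C$ gives a Berge path of length at least $2$ from $u$ to $u'$ with no inner vertex in $U$. Returning through all of $U$ along $r-2$ of the hyperedges $U\cup\{w_i\}$, we get a Berge cycle of length at least $r$, a contradiction. So the incidences between $U$ and $C$ all involve the same vertex, or all involve the same hyperedge. By induction, $m\le g(p+1)$ or $m\le 1+g(p)$, and in both cases $m<p$ by~\eqref{small}.

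Summing over the components gives $e(\h)\le n-\abs U=n-r+1$. Equality must hold, so every component has $p=m=1$, that is, $\h=\St_n^{(r)}$.
\end{proof}

\subsection{Proof of Corollary \ref{paths}}

\begin{proof}
For the lower bounds take disjoint blocks, and one more hyperedge if $r$ vertices are left over. For the upper bounds we argue as in~\cite{GLSZ}. Add one new vertex to all hyperedges of a $\BP_k$-free $\h$. A Berge cycle of length at least $k$ in the result would contain a segment $h_1,u_1,\dots,u_{k-1},h_k$ in which no $u_i$ is the new vertex. In $\h$, each of $h_1$ and $h_k$ has at least $r-k+1$ vertices besides the $u_i$. As $k<r$ or $\h$ is simple, we can choose different ones and obtain a Berge path of length $k$, a contradiction. Now apply Theorem~\ref{less} or~\ref{multi} with $n+1$ and $r+1$.
\end{proof}

\section{Proof of Lemma \ref{main}}\label{lemmaproof}

\begin{definition}
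A \emph{semi-path} of length $t$ is a sequence $e_1,v_1,\dots,e_t,v_t$ of distinct hyperedges and distinct vertices in which each vertex belongs to the hyperedges next to it.
\end{definition}

Fix a longest semi-path in $\h$. Let $t$ be its length, let $\ell=\min\{t,k-1\}$, let $\F$ be the set of its first $\ell$ hyperedges, and let $z$ be its $\ell$th vertex. Call a semi-path $P=e_1,v_1,\dots,e_t,v_t$ \emph{admissible} if $\{e_1,\dots,e_\ell\}=\F$ and $v_\ell=z$. For such a $P$ we write
\[
U=\{v_1,\dots,v_\ell\}\qquad\text{and}\qquad X_i=e_i\setminus U\quad(1\le i\le\ell).
\]
Each $X_i$ is nonempty, since $\ell<r$. Let $S$ be the union of the sets $X_1$ over all admissible semi-paths. Note that $z\notin S$.

\begin{claim}\label{closed}
If $P$ is admissible and $w\in X_1$, then $w$ lies only in hyperedges of $\F$ and is none of $v_1,\dots,v_t$. In particular $N(S)\subseteq\F$.
\end{claim}

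\begin{proof}
Suppose that $w\in e_j$ with $j>\ell$, and take the least such $j$. Then $j\ge k$, and $w$ is none of $v_1,\dots,v_{j-1}$. So $w,e_1,v_1,\dots,v_{j-1},e_j,w$ is a Berge cycle of length at least $k$, a contradiction. It follows that $w$ is none of $v_1,\dots,v_t$. If $w$ were in a hyperedge $e$ outside $P$, then $e,w,P$ would be a longer semi-path.
\end{proof}

\begin{claim}\label{rot}
Let $P$ be admissible.
\begin{itemize}
\item[(a)] If $i\le\ell$ and $v_i\in e_1$, then
\[
P_i=e_i,v_{i-1},e_{i-1},\dots,v_1,e_1,v_i,e_{i+1},\dots,e_t,v_t
\]
is admissible and has the same set $U$. Hence $X_i\subseteq S\setminus U$.
\item[(b)] If $1\le j<\ell$ and $X_1$ meets $e_{j+1}$, then $v_j\in S$.
\item[(c)] If $1\le j<i\le\ell$, $v_i\in e_1$ and $v_j\notin S$, then $X_i\cap X_j=\emptyset$.
\end{itemize}
\end{claim}

\begin{proof}
Part (a) is immediate. For (b), take $w\in X_1\cap e_{j+1}$. By Claim~\ref{closed},
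\[
e_j,v_{j-1},\dots,v_1,e_1,w,e_{j+1},v_{j+1},\dots,e_t,v_t
\]
is an admissible semi-path. It does not use $v_j$, which lies in its first hyperedge, so $v_j\in S$. Part (c) is (b) applied to $P_i$, which starts with $e_i$ and in which $v_j$ immediately precedes $e_j$.
\end{proof}

If $\abs S\ge r$, the lemma follows from Claim~\ref{closed}, with $i)$ holding. So assume that $\abs S\le r-1$.

Let $a\ge1$ be the least value of $\abs{X_1}$ over all admissible semi-paths, and call those attaining it \emph{minimal}. For a minimal $P$, put
\[
I=\{i\le\ell: v_i\in e_1\setminus S\}\qquad\text{and}\qquad b=\abs I.
\]
We have $b\ge1$, because $X_1\subseteq S$ while $e_1\not\subseteq S$. The hyperedge $e_1$ has $a$ vertices outside $U$ and $b$ vertices in $U\setminus S$, so it has $r-a-b$ vertices in $S\cap U$. By Claim~\ref{rot}(a) and (c), the sets $X_i$ with $i\in I$ are pairwise disjoint subsets of $S\setminus U$, each of size at least $a$. Therefore
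\begin{equation}\label{count}
\abs S\ \ge\ \abs{S\cap U}+\sum_{i\in I}\abs{X_i}\ \ge\ (r-a-b)+ab\ =\ r-1+(a-1)(b-1).
\end{equation}
Thus $\abs S=r-1$, which with Claim~\ref{closed} proves the first assertion of the lemma.

From now on $\h$ is simple. Equality holds throughout~\eqref{count}, so for every minimal $P$ we have $a=1$ or $b=1$, and also:
\begin{itemize}
\item[(E1)] $S\cap U\subseteq e_1$.
\item[(E2)] The sets $X_i$, $i\in I$, partition $S\setminus U$ into parts of size $a$. In particular $P_i$ is minimal for each $i\in I$.
\end{itemize}
Fix a minimal $P$.

\medskip\noindent\textbf{Case 1: $b=1$.}
Let $I=\{i\}$. By (E2), the set $S\setminus U=X_i$ has size $a$. It contains $X_1$, so it equals $X_1$. By (E1) for $P$ and for $P_i$, both $e_1$ and $e_i$ contain $S\cap U$ as well. Hence both are the $r$-set $S\cup\{v_i\}$, and $i=1$ since $\h$ is simple. In particular $v_1\notin S$.

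If some $v_j\in U$ were in $S$, then $j>1$ and $v_j\in e_1$. Claim~\ref{rot}(a) would give $X_j\subseteq S\setminus U=X_1$, contrary to Claim~\ref{rot}(c). So $S\cap U=\emptyset$ and $S=X_1$. By Claim~\ref{rot}(b), none of $e_2,\dots,e_\ell$ meets $S$. Thus $N(S)=\{e_1\}$, and $ii)$ holds.

\medskip\noindent\textbf{Case 2: $a=1$.}
Here $r-1=\abs{e_1\cap U}\le\ell\le k-1$, so $k=r$, $\ell=r-1$ and $U\subseteq e_1$. Hence $I=\{i\le\ell:v_i\notin S\}$. By (E2), for $i\in I$ we can write $e_i=U\cup\{w_i\}$, where the $w_i$ are distinct and make up $S\setminus U$. The vertex of $X_1$ is one of the $w_i$, so $e_1$ is one of these hyperedges, and $1\in I$ since $\h$ is simple.

This argument shows that the first vertex of \emph{every} minimal semi-path lies outside $S$. If $i\in I$ and $i>1$, then $P_i$ is minimal and its first vertex is $v_{i-1}$, so $i-1\in I$. As $v_\ell=z\notin S$, we have $\ell\in I$, and hence $I=\{1,\dots,r-1\}$. By Claim~\ref{closed}, each $w_i$ lies only in hyperedges of $\F$, and so only in $U\cup\{w_i\}$. Thus $iii)$ holds. \qed

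\end{document}
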